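# Birational Smooth Fillings and the Sign of the BCOV Obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle a conjecture of Eriksson and Freixas i Montplet on Calabi-Yau degenerations with isolated terminal singularities. Its geometric conclusion, that no birational smooth filling exists, holds even for isolated canonical complete intersection singularities. Its numerical assertion, on the sign of the leading coefficient of the BCOV invariant, fails in every sufficiently large dimension.

## Introduction

Let $X\to\Delta$ be a flat projective family over a disk whose fibers $X_s$ ($s\ne0$) are connected manifolds of dimension $n\ge3$ with trivial canonical bundle. A *birational smooth filling* is a smooth proper family $Z\to\Delta$, with $Z_0$ Kähler, such that for some $m\ge1$ and all small $s\neq0$ the fiber $Z_s$ has trivial canonical bundle and is bimeromorphic to $X_{s^m}$. We do not require the bimeromorphic maps to vary holomorphically with $s$.

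Fillings which leave the general fiber unchanged were studied by Voisin [17] for Lefschetz degenerations and by Wang [18] for $n=3$. To treat the birational case, Eriksson and Freixas i Montplet [6] use the rational number $\kappa$ defined by
$$\log\tau_{\rm BCOV}(X_s)=\kappa\log|s|^2+o(\log|s|),$$
whose nonvanishing is an obstruction. If $X$ is smooth and $X_0$ has isolated canonical singularities, they show that $\kappa$ is the sum of local terms $\kappa_f$ attached to the singular germs $f:({\bf C}^{n+1},0)\to({\bf C},0)$, and that
$$(-1)^{n+1}\frac{\kappa_f}{\mu_f}=\frac{n-1}{24}-\frac{V_f}2+\frac{B_f}2. \tag{0.1}$$
Here $\mu_f$ is the Milnor number and, with $\alpha$ running over the spectral numbers in $(0,n+1)$,
$$V_f=\frac1{\mu_f}\sum_\alpha\Big(\alpha-\frac{n+1}2\Big)^2,\qquad B_f=\frac1{\mu_f}\sum_\alpha B_2(\{\alpha\}),$$
where $B_2(x)=x^2-x+\frac16$ and $\{x\}$ is the fractional part.

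Conjecture A of [6] concerns the case where $X$ is smooth and $X_0$ is singular with only isolated terminal singularities. It asserts that $(-1)^{n+1}\kappa>0$, and consequently that there is no birational smooth filling. It is proved there for terminal Brieskorn-Pham singularities, and for singularities which have minimal spectral number $>3/2$ and satisfy Hertling's variance inequality. This includes the simple singularities. We first prove the geometric conclusion in general, without assuming $X$ smooth or $X_0$ terminal.

**Theorem 1.** *Assume $n\ge3$, and that $X_0$ is singular with only isolated canonical complete intersection singularities. Then $X\to\Delta$ has no birational smooth filling.*

The idea of obstructing fillings by motivic integration goes back to Halle and Nicaise [7]; see also the work of Lunardon and Nicaise on ordinary double points quoted in [6]. We compare the terms of top degree in two expressions for the stringy $E$-function of $X_0$. This forces the Hodge filtration of the vanishing cohomology to have a single step, and determines the minimal log discrepancy. The two conditions are compatible only if $n=2$.

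The proof does not use $\kappa$. In fact the predicted sign is wrong.

**Theorem 2.** *For every sufficiently large $n$, there is a family $X\to\Delta$ of hypersurfaces of degree $n+2$ in ${\bf P}^{n+1}$ such that $X$ and the $X_s$ $(s\ne0)$ are smooth, $X_0$ has exactly one singular point, this point is terminal, and*
$$(-1)^{n+1}\kappa<0.$$

The starting point is the mechanism by which Becerra, Katzarkov and Lupercio [3] disproved Hertling's inequality. It gives germs in four variables with a very small excess of variance. The main difficulty is to add a Brieskorn-Pham polynomial which makes the germ terminal without using up this excess, while keeping the degree at most $n+2$, see (3.2). Our bound on $n$ is very large, and we do not decide the sign of $\kappa$ in low dimensions.

Theorem 1 is proved in Sect. 1. In Sect. 2, we calculate the variance of certain superisolated singularities of arbitrarily high multiplicity. In Sect. 3, we construct the terminal singularities and prove Theorem 2.

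## 1. Stringy $E$-function and vanishing cohomology

**1.1.** For a variety $Y$ and a mixed Hodge structure $H$, set
$$E(H)=\sum_{p,q} h^{p,q}(H)u^pv^q,\qquad E(Y)=\sum_j(-1)^jE(H^j_c(Y)).$$
Assume $Y$ has Gorenstein canonical singularities. Take a log resolution $\widetilde Y\to Y$ with relative canonical divisor $\sum_i(A_i-1)E_i$. Let $E_I^\circ$ be the set of points of $\widetilde Y$ lying on exactly the $E_i$ with $i\in I$. Then
$$E_{\rm st}(Y)=\sum_IE(E_I^\circ)\prod_{i\in I}\frac{uv-1}{(uv)^{A_i}-1} \tag{1.1.1}$$
is independent of the resolution [2].

Suppose two such projective varieties are birational and have trivial canonical sheaves. Their volume forms are proportional on a common resolution, so they have the same $E_{\rm st}$. If both are smooth, Kontsevich's theorem says moreover that their cohomologies have the same class in the Grothendieck group of rational Hodge structures, see [4], [10]. Since polarizable Hodge structures are semisimple, their $H^j$ are then isomorphic for each $j$.

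In the rest of this section $X$ is as in Theorem 1, and we assume that a birational smooth filling $Z$ exists. The hypotheses are stable by base change, so we may take $m=1$. We shrink $\Delta$ whenever necessary. Note that $X$ and $X_0$ are normal. The canonical sheaves of $X_0$ and $Z_0$ are trivial, because they and their inverses have nonzero sections by semicontinuity. The $Z_s$ ($s\ne0$) are Kähler and Moishezon, and hence projective.

**1.2. Lemma.** *The manifold $Z_0$ is projective and birational to $X_0$.*

*Proof.* Embed $X$ in ${\bf P}^l\times\Delta$. By the stability theorem of Kodaira and Spencer, $Z$ has a hermitian metric which is Kähler on each fiber. Consider the space of pairs $(s,\Gamma)$ where $\Gamma$ is an effective $n$-cycle on $X_s\times Z_s$, see [1]. It has countably many irreducible components. So one of them, say $S$, contains graphs of birational maps for uncountably many $s$.

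The homology class of $\Gamma$ in ${\bf P}^l\times Z$ is constant on $S$. Hence $\Gamma$ has degree one over both $X_s$ and $Z_s$, and its volume is bounded over compact subsets of $\Delta$. By Bishop's theorem $S\to\Delta$ is proper, and therefore surjective.

The reduced irreducible cycles with $s\ne0$ form a nonempty Zariski open subset of $S$. Choose a holomorphic map of a disk to $S$ which sends the origin to a point over $0$, and the punctured disk into this subset. After the corresponding base change, the union of the cycles is the graph of a bimeromorphic map $Z\dashrightarrow X$ over $\Delta$.

By Hironaka's theorem, this map becomes holomorphic on a manifold $W$ obtained from $Z$ by blow-ups with smooth centers. Some component of the central fiber of $W$ maps bimeromorphically onto $X_0$. It is not ruled, since a resolution of $X_0$ has a nonzero holomorphic $n$-form. So it is the proper transform of $Z_0$. Thus $Z_0$ is Moishezon, and is projective since it is Kähler.

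**1.3. Lemma.** *The monodromy $T$ of $H^j(X_s,{\bf Q})$ has finite order for any $j$.*

*Proof.* Trivialize the local systems $\{H^j(X_s,{\bf Q})\}$ and $\{H^j(Z_s,{\bf Q})\}$ on the universal covering of the punctured disk. Let $F$ and $F'$ be their Hodge filtrations. For each isomorphism $\phi$ between the two rational vector spaces, the locus where $\phi F=F'$ is a closed analytic subset. These countably many subsets cover everything by (1.1), so one of them is the whole space.

Since $Z$ is smooth over $\Delta$, the filtration $F'$ is invariant by the deck transformations. The same then holds for $F$, which means that $T$ preserves the Hodge filtration of $H^j(X_s)$. It also preserves the lattice, the Lefschetz decomposition and the polarizations. So it lies in a compact discrete group.

**1.4. Proposition.** *The dimension $n$ is even, and the Milnor lattice of each singular point of $X_0$ is definite. Moreover, some divisor over a singular point of $X_0$ has log discrepancy $n/2$.*

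*Proof.* Let $\Sigma={\rm Sing}\,X_0$, and let $M_x$ be the Milnor fiber at $x\in\Sigma$. Its reduced cohomology is nonzero and is concentrated in degree $n$, see [9]. Put $\Phi=\bigoplus_xH^n(M_x,{\bf Q})$, and let $H^j_{\lim}$ be the limit mixed Hodge structure. By [15] we have an exact sequence of mixed Hodge structures
$$0\to H^n(X_0)\to H^n_{\lim}\to\Phi\to H^{n+1}(X_0)\to H^{n+1}_{\lim}\to0, \tag{1.4.1}$$
and $H^j(X_0)=H^j_{\lim}$ for the other $j$.

By (1.3) and [14], $H^j_{\lim}$ is pure of weight $j$, has the Hodge numbers of $H^j(X_s)$, and its primitive part is polarized in the usual way. The group $H^{n+1}(X_0)$ is pure of weight $n+1$, since it coincides with the intersection cohomology when $\Sigma$ is finite. So $\Phi$ has weights in $\{n,n+1\}$, and
$$E(X_s)=E(X_0)+(-1)^nE(\Phi).$$
On the other hand, (1.1) and (1.2) give
$$E_{\rm st}(X_0)=E(Z_0)=E(Z_s)=E(X_s).$$
Using a log resolution which is an isomorphism over $X_0\setminus\Sigma$, we get
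$$\sum_{I\ne\emptyset}E(E_I^\circ)\prod_{i\in I}\frac{uv-1}{(uv)^{A_i}-1}=|\Sigma|+(-1)^nE(\Phi). \tag{1.4.2}$$

Expand the left-hand side in decreasing powers of $uv$. If $E_I^\circ\neq\emptyset$, it has pure dimension $n-|I|$. So the homogeneous part of top degree of the corresponding summand is a positive multiple of $(uv)^{n-\sum_{i\in I}A_i}$. Hence the part of top degree of the left-hand side is
$$c\,(uv)^{n-A}\quad\text{with}\quad c>0,\quad A=\min_iA_i.$$
The part of top degree of the right-hand side has degree $n$ or $n+1$, and all its nonzero coefficients have sign $(-1)^n$. Comparing signs, $n$ is even. Comparing degrees, $\Phi$ has no part of weight $n+1$, and $A=n/2$. It follows also that $\Phi$ is of type $(n/2,n/2)$.

In particular, $H^n_{\lim}\to\Phi$ is surjective. Its transpose embeds $\bigoplus_xH_n(M_x,{\bf Q})$ in $H^n_{\lim}$, compatibly with the intersection forms, as a Hodge substructure of type $(n/2,n/2)$. The image is primitive, because the hyperplane class vanishes on each $M_x$. So the intersection form on it is definite by the Hodge-Riemann relations.

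**1.5. Lemma.** *Let $(Y,0)$ be an isolated complete intersection singularity of even dimension $n\ge4$ with definite Milnor lattice. Then every divisor over $0$ has log discrepancy at least $n-1$.*

*Proof.* The Milnor lattice of a singularity occurring in a small deformation of $(Y,0)$ embeds in that of $(Y,0)$, see [9]. So it is nondegenerate.

If the embedding codimension is at least $2$, then $(Y,0)$ deforms to the cone over a smooth intersection of two quadrics in ${\bf P}^{n+1}$. Indeed, we can add general quadratic forms to two of the equations and general linear forms to the others; this gives a singularity with such a tangent cone, and hence with the same Milnor lattice as the cone. The radical of this lattice has rank equal to the middle Betti number of the intersection, which is $n$. This is impossible, so $Y$ is a hypersurface.

If its Hessian has corank at least $3$, then $(Y,0)$ deforms similarly to a simple elliptic surface singularity $\widetilde E_6$, stabilized by the even number $n-2$ of squares. Here the radical has rank $2$, which is again impossible. So the Hessian has rank at least $n-1\ge3$, and a general three-dimensional linear subspace cuts out an ordinary double point.

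Inversion of adjunction on smooth varieties [5] gives, for a general hyperplane $L$ through $0$,
$${\rm mld}_0(Y)={\rm mld}_0({\bf C}^{n+1},Y)\ge1+{\rm mld}_0({\bf C}^{n+1},Y+L)=1+{\rm mld}_0(L,Y\cap L),$$
where mld is the minimal log discrepancy. After $n-2$ such steps we reach the ordinary double point in ${\bf C}^3$, for which it is $1$.

**1.6. Proof of Theorem 1.** If a filling exists, then $n$ is even by (1.4), and $n/2\ge n-1$ by (1.4) and (1.5). This contradicts $n\ge3$.

**1.7. Remark.** For $n=2$ the conditions in (1.4) are satisfied by the rational double points. In this case smooth fillings do exist, by simultaneous resolution.

## 2. Variance of superisolated singularities

**2.1.** For a germ $f$ in $N$ variables with an isolated critical point, write ${\rm Sp}(f)=\sum_\alpha\xi^\alpha$ for the spectrum. It is symmetric about $N/2$, and $V_f$ denotes its variance. We use the following standard facts, see [16].

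The spectrum is constant in $\mu$-constant families, and ${\rm Sp}$ is multiplicative for sums of functions in separate variables. So $V_f$ is additive for such sums. If $f$ is semi-weighted-homogeneous with weights $w_i$, then ${\rm Sp}(f)=\prod_i(\xi^{w_i}-\xi)/(1-\xi^{w_i})$. Its minimal spectral number is then $\sum_iw_i$, and
$$V_f=\frac1{12}\sum_i(1-2w_i). \tag{2.1.1}$$

Let $H$ be a form of degree $d$ in four variables, defining a surface in ${\bf P}^3$ with a single singular point $P$. Let $g$ be a local equation at $P$. Consider
$$h=H+H_{d+1}+H_{d+2}+\cdots\quad\text{with}\quad H_{d+1}(P)\ne0,$$
where $H_j$ is a form of degree $j$. Then $\mu_h=(d-1)^4+\mu_g$, see [11]. By Steenbrink's formula ([16], see also [13]),
$${\rm Sp}(h)=\Big(\sum_{j=1}^{d-1}\xi^{j/d}\Big)^4+\sum_\beta\Big(\sum_{j=0}^{d}\xi^{\beta+\frac{\gamma+j}{d+1}}-\sum_{j=0}^{d-1}\xi^{\beta+\frac{\gamma+j}d}\Big), \tag{2.1.2}$$
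where $\beta$ runs over the spectral numbers of $g$, and $\gamma=\{-d\beta\}$.

As in [3], we will choose $g$ so that its minimal spectral number equals that of the Fermat polynomial. This idea is theirs. We give the calculation because we need the size of the excess as $d\to\infty$.

**2.2.** Let $d=2c+1\ge7$, and put $r=2c^2-2c+1$, so that $r>d$. Let
$$g=x^{d-2}y+y^{d-1}z+z^cx.$$
This loop polynomial has an isolated critical point, with $\mu_g=(d-2)(d-1)c=dr-1$. Its weights satisfy
$$(d-2)w_x+w_y=(d-1)w_y+w_z=cw_z+w_x=1.$$
Adding these equations with coefficients $1,1,2$, and also solving for $w_x$, we get
$$w_x+w_y+w_z=\frac4d,\qquad w_x=\frac{r+c}{dr}. \tag{2.2.1}$$

The integer $r+c=d(c-1)+2$ is prime to both $d$ and $r$. Since $d-2$ and $d-1$ are units modulo $dr$, all three weights have exact denominator $dr$. By the formula of Milnor and Orlik [12], the characteristic polynomial of the monodromy of $g$ is then $(\lambda^{dr}-1)^e/(\lambda-1)$ for some $e$. We have $e=1$ because $\mu_g=dr-1$. As $\sum_{j=0}^{r-1}B_2(j/r)=1/(6r)$, this implies
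$$\sum_\beta B_2(\{-d\beta\})=\frac16\Big(\frac dr-1\Big). \tag{2.2.2}$$

For general $\lambda,\lambda'\in{\bf C}$, set
$$H=tx^{d-2}y+y^{d-1}z+t^cz^cx+\lambda x^d+\lambda'z^d.$$
By Bertini's theorem the surface $\{H=0\}$ is smooth outside the line $x=z=0$. On this line $\partial H/\partial z=y^{d-1}$. So the only singular point is $P=(0:0:0:1)$. The singularity there is semi-weighted-homogeneous with principal part $g$, since $dw_x>1$ and $dw_z>1$.

From now on $h$ denotes any polynomial as in (2.1) with this initial form $H$.

**2.3. Proposition.** *The log canonical threshold of $h$ at $0$ is at least $4/d$, and*
$$V_h=\frac{4-8/d}{12}+\frac\delta6\quad\text{with}\quad\delta=\frac{1-d/r}{d(d+1)\mu_h}.$$
*In particular $\delta>0$, and $d^6\delta\to1$ as $d\to\infty$.*

*Proof.* All the exponents in (2.1.2) are at least $4/d$ by (2.2.1). The log canonical threshold is the minimum of $1$ and the minimal spectral number (see [8], Sect. 9), so the first assertion follows.

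For any positive integer $k$ and $b=\beta-\frac32$, we have
$$\sum_{j=0}^{k-1}\Big(\beta+\frac{\gamma+j}k-2\Big)^2=k\Big(b^2+\frac1{12}\Big)+b(2\gamma-1)+\frac{B_2(\gamma)}k.$$
Applying this with $k=d+1$ and $k=d$ in (2.1.2), we get
$$\mu_hV_h=(d-1)^4\,\frac{4-8/d}{12}+\mu_g\Big(V_g+\frac1{12}\Big)-\frac1{d(d+1)}\sum_\beta B_2(\gamma).$$
Here $V_g=(3-8/d)/12$ by (2.1.1) and (2.2.1). So the formula follows from (2.2.2).

## 3. Terminal singularities

**3.1. Lemma.** *Let $f=h+\sum_{i=1}^{n-3}u_i^{a_i}$ with $a_i\ge2$, and define $\varepsilon$ by*
$$\frac4d+\sum_i\frac1{a_i}=1+\varepsilon. \tag{3.1.1}$$
*Then*
$$(-1)^{n+1}\frac{\kappa_f}{\mu_f}=\frac{\varepsilon-\delta}{12}+\frac{B_f}2. \tag{3.1.2}$$
*Moreover, the germ $\{f=0\}$ is terminal if*
$$m\varepsilon+\sum_i\{-m/a_i\}>1\quad\text{for every integer }m\ge1. \tag{3.1.3}$$

*Proof.* By (2.1.1) and (2.3) we have $V_f=(n-1-2\varepsilon)/12+\delta/6$. So (3.1.2) follows from (0.1).

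Let $\mathfrak a=(h,u_1^{a_1},\dots,u_{n-3}^{a_{n-3}})$. Rescaling the $u_i$, we may assume that $f$ is a general linear combination of these generators. Take a log resolution of the product of $\mathfrak a$ with the maximal ideal of $0\in{\bf C}^{n+1}$. By Bertini's theorem the proper transform of $\{f=0\}$ is smooth and transversal to the exceptional divisor.

By adjunction, its intersection with an exceptional component $E$ has discrepancy $A_E-1-m$. Here $A_E$ is the log discrepancy of $E$ over ${\bf C}^{n+1}$, and $m={\rm ord}_E\,\mathfrak a$. As the singularity is isolated, it is enough to show that $A_E>m+1$ when $E$ lies over $0$. In this case $m\ge1$.

The pair $({\bf C}^{n+1},\frac4d\{h=0\}+\sum_i\{u_i=0\})$ is log canonical near $0$ by (2.3), being a product of log canonical pairs. Hence
$$A_E\ge\frac4d\,{\rm ord}_Eh+\sum_i{\rm ord}_Eu_i\ge\frac{4m}d+\sum_i\Big\lceil\frac m{a_i}\Big\rceil=m+m\varepsilon+\sum_i\{-m/a_i\},$$
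and we can apply (3.1.3).

**3.2. Proposition.** *Let $D=n+2$ be sufficiently large, and let $d$ be the odd number in $\{D-2,D-1\}$. There are integers $a_1,\dots,a_{n-3}\in[2,D]$ satisfying* (3.1.3), *such that $\varepsilon=O(D^{-8})$ and $B_f=O(D^{-8})$.*

*Proof.* Put $\psi(a)=1/a-1/D$. Since $n-3=D-5$, the equation (3.1.1) becomes
$$\sum_i\psi(a_i)=\sigma+\varepsilon\quad\text{with}\quad\sigma=\frac5D-\frac4d=\frac1D+O(D^{-2}).$$

Let $q$ run over the powers of $2$ with $1\le q\le D^{19/20}$, and let $Q$ be the largest one. Consider the seventh differences
$$\rho_q=\sum_{j=0}^7(-1)^{7-j}\binom7j\frac1{D-jq}=\frac{7!\,q^7}{\prod_{j=0}^7(D-jq)}. \tag{3.2.1}$$
We have $\rho_q=(1+o(1))\,7!\,q^7D^{-8}$ uniformly in $q$. So for large $D$
$$\rho_1=O(D^{-8}),\qquad\rho_q<\rho_{2q}\le2^8\rho_q,\qquad\rho_Q\ge D^{-3/2}. \tag{3.2.2}$$

A *$q$-block* is one of the following two lists of $64$ integers. The even block contains $\binom7j$ copies of $D-jq$ for each even $j$, and the odd block is defined in the same way with $j$ odd. Replacing an even $q$-block by an odd one increases the sum of the $\psi(a)$ by $\rho_q$.

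Our list $(a_i)$ consists of

(a) $2^{17}$ copies of $D-jq$ for each $q$ and each $0\le j\le7$,

(b) $2^8$ $q$-blocks for each $q$,

(c) one integer $a\in[D/3,D]$,

(d) as many copies of $D$ as are needed to have $D-5$ terms.

The parts (a) and (b) have $O(\log D)$ terms, and contribute $O(D^{-21/20})$ to the sum of the $\psi(a_i)$.

First take all the blocks even. As $a$ decreases from $D$ to $D/3$, the number $\psi(a)$ increases from $0$ to $(2+o(1))/D$ in steps smaller than $10D^{-2}$. So we can choose $a$ such that
$$R:=\sigma+3\rho_1-\sum_i\psi(a_i)$$
lies in $[0,10D^{-2}]$. In particular $R<\rho_Q$.

Now, for $q=Q/2,Q/4,\dots,1$ in this order, make $\lfloor R/\rho_q\rfloor$ of the $q$-blocks odd, where $R$ has its current value. This is possible, since $R<\rho_{2q}\le2^8\rho_q$ before the step, and it gives $0\le R<\rho_q$ after the step. In the end
$$2\rho_1<\varepsilon\le3\rho_1. \tag{3.2.3}$$

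We now verify (3.1.3), distinguishing three cases. If $m\rho_1\ge1/2$, then $m\varepsilon>1$ by (3.2.3).

Assume next $m\rho_1<1/2$ and $m\ge D^{3/2}$. Then $m\rho_Q\ge1$. So (3.2.2) gives a $q$ with $2^{-9}\le m\rho_q<1/2$. The absolute values of the coefficients in (3.2.1) add up to $2^7$. Hence some $m/(D-jq)$ has distance at least $2^{-16}$ from ${\bf Z}$. The copies of this $D-jq$ in (a) contribute at least $2$ to (3.1.3).

Assume finally $m<D^{3/2}$. Write $m=kD-e$ with $0\le e<D$, so that $1\le k\le D^{1/2}+1$. If $e\ge2$, the terms in (d), whose number exceeds $2D/3$, contribute more than $4/3$. If $e\le1$, then $m\equiv2k-e$ modulo $D-2$, with $1\le2k-e\le(D-2)/2$. So $\{-m/(D-2)\}\ge1/2$, and the copies of $D-2$ in (a) suffice. This proves (3.1.3).

It remains to estimate $B_f$. Let $T$ be the Milnor monodromy of $f$. The Fourier expansion of $B_2$ and the Thom-Sebastiani formula give
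$$B_f=\frac1{\pi^2}\sum_{k\ge1}\frac{{\rm Tr}\,T^k}{k^2\mu_f},\qquad\frac{|{\rm Tr}\,T^k|}{\mu_f}\le\prod_{a_i\nmid k}\frac1{a_i-1}. \tag{3.2.4}$$
Let $L$ be the least common multiple of $D,D-1,\dots,D-7$. If $L\nmid k$, the product in (3.2.4) is at most $(D-8)^{-8}$ by (a). Moreover $L\ge1/\rho_1$, because $L\rho_1$ is a positive integer by (3.2.1). Therefore
$$|B_f|\le\tfrac16\big(\rho_1^2+(D-8)^{-8}\big)=O(D^{-8}).$$
This finishes the proof of (3.2).

**3.3. Proof of Theorem 2.** Take $D$, $d$, $a_i$ as in (3.2), and $H$ as in (2.2). For general $\lambda_j,\nu_i\in{\bf C}$, set
$$h=H+t^{d+1}+\lambda_1x^D+\lambda_2y^D+\lambda_3z^D+\lambda_4t^D,\qquad F=h+\sum_{i=1}^{n-3}(u_i^{a_i}+\nu_iu_i^D).$$
Then $h$ is as in (2.2), and $F$ is a polynomial of degree $D=n+2$ on ${\bf C}^{n+1}$. Its germ at $0$ is equivalent to the germ $f$ in (3.1), by a change of each coordinate $u_i$.

Let $X_s\subset{\bf P}^{n+1}$ be the closure of $\{F=s\}$. The only common zero in ${\bf P}^{n+1}$ of the $D$-th powers of $x,y,z,t,u_1,\dots,u_{n-3}$ is the origin. So $X_0$ is smooth outside the origin by Bertini's theorem. Near the origin the family is the Milnor fibration of $F$. Hence, over a small disk, the total space $X$ and the fibers $X_s$ ($s\ne0$) are smooth. These fibers have trivial canonical bundle by adjunction.

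The singular point of $X_0$ is terminal by (3.1) and (3.2), and so $\kappa=\kappa_f$. By (2.3), (3.1.2) and (3.2),
$$(-1)^{n+1}\frac\kappa{\mu_f}=-\frac\delta{12}+O(D^{-8})=-\frac{1+o(1)}{12\,D^6}.$$
This is negative for large $D$.

**3.4. Remark.** If the germ is not required to lie on a Calabi-Yau variety, (3.2) can be avoided. Take $d=7$, so that $\mu_h=1386$ and $\delta=1/168168$. Take $150002$ exponents $a_i$, all equal to $M=350000$. Then $\varepsilon=2/M=1/175000$.

In (3.1.3) the first term exceeds $1$ if $m>M/2$, and the second does otherwise. Also $|B_f|<M^{-2}$ by (3.2.4). So (3.1.2) is negative for this explicit terminal singularity of dimension $150005$.
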